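# The cost of particle-number conservation in matrix product states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical work on Luttinger liquids indicates that number-conserving (sparse) and unconstrained (dense) matrix product states converge with the same power of the bond dimension, and that the dense ansatz gains a growing advantage as the Luttinger parameter $K$ decreases. We prove versions of both statements. In any chain whose static charge response is bounded, a dense state with energy error $\epsilon$ per site can be replaced by a sparse state with error $(1+o(1))\epsilon$. The bond dimension grows by at most $\exp O(\sqrt{\ln\epsilon^{-1}\ln\ln\epsilon^{-1}})$, so the two convergence exponents are equal. We verify the hypothesis for the antiferromagnetic XXZ chain and for the quantum rotor chain at every coupling. At weak coupling the cost of conservation diverges as $K^{-1/2}$, up to constants for rotors and up to logarithms for the Bose-Hubbard model. For the ideal Bose gas, where a product state is exact, the best sparse state of bond dimension $\chi$ has error $\chi^{-6+o(1)}$.

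## I. Introduction

The density matrix renormalization group minimizes the energy of a chain over matrix product states (MPS) of bond dimension $\chi$ [1]. When particle number is conserved, one can either restrict the search to block-sparse tensors or allow arbitrary dense ones. The restriction makes each step cheaper, but it excludes states that lower their entanglement by breaking the U(1) symmetry. We ask how much bond dimension this exclusion can cost.

Kiely and Mueller [2] studied the question numerically in the Bose- and Fermi-Hubbard chains. They found that both energy errors follow the finite-entanglement scaling form $\chi^{-2\kappa}$ [3], with prefactors whose ratio is $\Gamma>1$. For bosons they fitted $\Gamma\propto K^{-1.27(2)}$, in the convention where the ideal gas has $K=0$. With their value $2\kappa\approx2.69$, the ratio of bond dimensions at equal accuracy is $\Gamma^{1/2\kappa}\propto K^{-0.47(1)}$. Later work described a finite bond dimension as a relevant perturbation that depends on the imposed symmetries [4,5], and computed such perturbations numerically [6].

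The exact results we know of address different questions. A state that already has definite charge can be written with sparse tensors at no extra cost [7,8]. Truncating the ground state gives controlled approximations [9], but these need not compete with the best symmetry-breaking MPS. Projecting that MPS onto fixed particle number gives a bond dimension that grows with the chain length [10,11]. We know of no earlier proof comparing the two variational optima in an interacting Luttinger liquid.

Our approach is to restore the symmetry by measurement. We measure the charge weakly, from long scales down to single bonds, using operators of low Schmidt rank. The main result, Theorem 2, is that in a compressible chain this costs less than any power of $1/\epsilon$ in bond dimension. It assumes nothing about the dense state except its energy, and it uses no scaling hypothesis.

Section II fixes notation and gives three elementary lemmas. Section III treats the rotor chain as a first example, then general compressible chains, the XXZ chain and the Bose-Hubbard model. Section IV compares the results with Ref. [2] and states their limits, and Sec. V concludes. The longer proofs are in the appendices.

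## II. Conservation laws in MPS

Consider an open chain of $L$ sites with integer charges $n_x$. Fix a reference density $\bar n$, and define the bond charges
$$q_x=\sum_{y\le x}(n_y-\bar n),\qquad 0\le x\le L .$$
We study Hamiltonians
$$H=H_0+\sum_{x=1}^{L-1}(T_x+T_x^\dagger),\qquad \|T_x\|\le J/2. \tag{1}$$
Here $H_0$ commutes with every $n_x$ and includes any chemical potential. The hopping term $T_x$ raises $q_x$ by one and commutes with the other $q_y$. We take $H$ to be translation invariant in the bulk, with on-site terms bounded below and with bounded, finite-range couplings between sites.

A *dense* MPS of bond dimension $\chi$ is a state with Schmidt rank at most $\chi$ across every bond. It is *sparse* if it also has definite total charge. This is equivalent to having block-sparse tensors of that bond dimension [7]. Tensors may depend on the site.

Let $e_{\rm D}(\chi)$ and $e_{\rm S}(\chi)$ be the infima of the energy per site over the two classes as $L\to\infty$. Let $E_0$ be the ground-state energy and $e_0=\lim E_0/L$. These limits exist because two chains can be joined at a bounded energy cost without increasing $\chi$. Clearly $e_0\le e_{\rm D}(\chi)\le e_{\rm S}(\chi)$. The letters $c,C$ denote positive constants, absolute unless stated otherwise.

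A *charge measurement* is a family of real functions $F_a(q)$ with $\sum_aF_a^2=1$. Outcome $a$ leaves the state proportional to $F_a\psi$. Its effect on the energy is given by a lattice form of the IMS localization formula [12].

**Lemma 1.** Let $\mathbf e_x$ be the unit shift of $q_x$, and let
$$G_x(q)=\max_\pm\sum_a\big[F_a(q\pm\mathbf e_x)-F_a(q)\big]^2.$$
The measurement raises the mean energy by at most $\frac J2\sum_x\langle G_x\rangle$.

*Proof.* The term $H_0$ is unchanged. Put $D_x(q)=\sum_a[F_a(q+\mathbf e_x)-F_a(q)]^2$. Then $\sum_aF_aT_xF_a=T_x(1-D_x/2)$, so the energy changes by $-\sum_x{\rm Re}\langle T_xD_x\rangle$. Since $T_xD_x(q)=D_x^{1/2}(q-\mathbf e_x)\,T_x\,D_x^{1/2}(q)$, the Cauchy-Schwarz inequality gives $|\langle T_xD_x\rangle|\le\frac J2\langle G_x\rangle$. ∎

Charge measurements commute, and averaging over outcomes leaves the distribution of $q$ unchanged. A sequence of them can therefore be analyzed classically: draw $q$ from $\psi$, and then draw each outcome with probability $F_a(q)^2$. Later measurements may depend on earlier outcomes, and their mean costs add. Measuring the total charge costs nothing. At least one record of outcomes has energy no larger than the mean.

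**Lemma 2.** Suppose $F(q)$ vanishes outside $W$ values of $q_x$. Suppose also that, at each of these values, $F$ is a sum of $r$ products of a function of $n_1,\dots,n_x$ and a function of $n_{x+1},\dots,n_L$. Then applying $F$ and projecting onto a total charge multiplies the Schmidt rank across bond $x$ by at most $Wr$.

*Proof.* The projector onto given values of $q_x$ and of the total charge is a product across the bond. The whole operator is thus a sum of $Wr$ product operators. ∎

**Lemma 3.** If a state is supported on at most $\chi$ values of $q_x$, and $T$ raises $q_x$ by one, then
$$|\langle T\rangle|\le\|T\|\cos\frac{\pi}{\chi+1}\le\|T\|\Big[1-\frac{2}{(\chi+1)^2}\Big].$$
This applies to every sparse MPS of bond dimension $\chi$.

*Proof.* If $\pi_q$ is the probability that $q_x=q$, then $|\langle T\rangle|\le\|T\|\sum_q\sqrt{\pi_q\pi_{q+1}}$. The adjacency matrix of a path with at most $\chi$ vertices has norm at most $2\cos[\pi/(\chi+1)]$. In a state of definite total charge, each value of $q_x$ that occurs contributes at least one Schmidt vector. ∎

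## III. Results

### A. Quantum rotor chain: a first example

The rotor chain describes bosons at large integer filling:
$$H_{\rm rot}=U\sum_xn_x^2+J\sum_x[1-\cos(\phi_x-\phi_{x+1})],\qquad n_x=-i\partial_{\phi_x}.$$
Put $g=\sqrt{J/U}$ and $\omega=\sqrt{JU}$. At large $g$, harmonic theory gives $K\simeq\sqrt2/(\pi g)$, and $\omega$ is the scale of the zero-point energy per site.

The simplest way to make a state sparse is to measure every $q_x$ with the windows
$$\gamma_z(s)=\begin{cases}\cos\dfrac{\pi(s-z)}{2w},&|s-z|<w,\\[4pt]0,&\text{otherwise},\end{cases}\qquad z\in w\mathbb Z. \tag{2}$$
Localization in particle number of this kind is familiar from the theory of the Bose gas [13]. The vector $(\gamma_z)_z$ has unit norm and Lipschitz constant $\pi/2w$. Taking $2w=M$ for an integer $M$, Lemmas 1 and 2 give, for any Hamiltonian (1),
$$e_{\rm S}(M\chi)\le e_{\rm D}(\chi)+\frac{\pi^2J}{2M^2}. \tag{3}$$

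**Theorem 1.** Consider the rotor chain with $g\ge1$, and let $0<\eta\le1$. Given $\chi$, let $\chi'$ be the least bond dimension with $e_{\rm S}(\chi')\le e_{\rm D}(\chi)+\eta\omega$. Then
$$\tfrac23\sqrt g-1\le\chi'\le\chi\left\lceil\pi\sqrt{g/2\eta}\,\right\rceil .$$

*Proof.* The upper bound is Eq. (3). For the lower bound, take the product state with amplitudes proportional to $\cos(\pi n/2W)$ for $|n|<W=\lceil\sqrt g\rceil$. It has $\langle e^{i\phi}\rangle=\cos(\pi/2W)$, so
$$e_{\rm D}(\chi)\le U(W-1)^2+J\sin^2(\pi/2W)\le\tfrac72\omega .$$
Lemma 3 gives $e_{\rm S}(\chi')\ge2J/(\chi'+1)^2$. Hence $2J/(\chi'+1)^2\le\frac92\omega$. ∎

At any fixed $\chi$ and $\eta$, the ratio $\chi'/\chi$ therefore diverges exactly as $\sqrt g\propto K^{-1/2}$.

### B. Compressible chains

At fixed coupling, Eq. (3) requires $M\sim\epsilon^{-1/2}$ to preserve an error $\epsilon$. That would allow the two ansätze to have different exponents. To do better we use a bound on the static charge response.

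**Condition (C).** There are constants $\beta>0$ and $\beta'\ge0$ such that, for every real potential $V$ with $V_0=V_{L+1}=0$,
$$H+\sum_xV_x(n_x-\bar n)\ \ge\ E_0-\beta\sum_xV_x^2-\beta'\sum_x|V_{x+1}-V_x|-o(L),$$
where the $o(L)$ term does not depend on $V$.

The $\beta$ term expresses finite compressibility. The $\beta'$ term allows each step in the potential to displace a bounded amount of charge, as in Friedel oscillations. With $\beta'=0$ the condition is known as Gaussian domination [14,15].

**Theorem 2.** Let $H$ satisfy (C). Suppose $e_{\rm D}(\chi)-e_0\le\epsilon$, where $\Lambda=\ln(J/\epsilon)\ge3$. Then
$$e_{\rm S}(M\chi)-e_0\le(1+1/\Lambda)\,\epsilon$$
for an integer
$$M\le\big[1+\beta'+(\beta J)^{1/4}\big]\exp\big(C\sqrt{\Lambda\ln\Lambda}\big). \tag{4}$$

Let $\chi_{\rm D}(\epsilon)$ and $\chi_{\rm S}(\epsilon)$ be the least bond dimensions that reach error $\epsilon$. The theorem gives
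$$\chi_{\rm D}(\epsilon)\le\chi_{\rm S}(\epsilon)\le\epsilon^{-o(1)}\chi_{\rm D}(\epsilon/2). \tag{5}$$
Thus $\ln\chi_{\rm D}/\ln\epsilon^{-1}$ and $\ln\chi_{\rm S}/\ln\epsilon^{-1}$ have the same upper and lower limits as $\epsilon\to0$. If either error decays as $\chi^{-2\kappa+o(1)}$, so does the other.

The idea of the proof is as follows. Measuring the *average* of $q_x$ over $\ell$ bonds costs a factor $\ell^2$ less energy than measuring each $q_x$. It also has low Schmidt rank, provided the average is measured only modulo a period. Such a measurement cannot confine $q_x$ by itself, since a low-energy state may contain rare large fluctuations at every scale. We therefore use its result as a prediction for the next finer scale. The finer measurement is designed to disturb the state only when the prediction fails.

Fix integers $R\ge2$, $\nu\ge1$ and $w\ge1$. For $0\le k\le\nu$, divide the bonds into consecutive *level-$k$ cells* of length $R^k$, each contained in a parent at level $k+1$ when $k<\nu$. Let $Q_I$ be the average of $q_x$ over the cell $I$. For a given state, define two kinds of failure probability:

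- For $1\le k\le\nu$, $p_k$ is the probability that $|Q_I-Q_{{\rm parent}(I)}|>w$, averaged over level-$(k-1)$ cells $I$.
- $p_0$ is the probability that $|n_x-\bar n|>w$, averaged over $x$.

**Proposition 1.** Let $0<\delta\le1/2$. There are an integer $m\le C\nu^2\ln(\nu/\delta)$ and a charge measurement with the following properties, for any Hamiltonian (1) and any dense MPS of bond dimension $\chi$. Every outcome is a sparse MPS of bond dimension at most
$$10\nu w(2m+1)^\nu\chi .$$
As $L\to\infty$, the mean energy per site rises by at most
$$CJ\Big[\frac{m^2}{w^2}\Big(R^{-2\nu}+p_0+\sum_{k=1}^\nu R^{2-2k}p_k\Big)+\nu m^2\delta\Big]+o(1). \tag{6}$$

**Proposition 2.** Assume (C), and let $r=\lceil\log_2(1/\delta)\rceil$. Suppose
$$w\ge\max\{16\beta',\ 4r,\ (256\pi^2\beta JRr^2)^{1/4}\}.$$
Then every state with energy at most $E_0+\epsilon L+o(L)$ satisfies
$$p_k\le\frac{64\beta\epsilon R^{2k}}{w^2}+\delta+o(1)\quad(k\ge1),\qquad p_0\le\frac{256\beta\epsilon}{w^2}+\delta+o(1).$$

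The propositions are proved in Appendices A and B. The growth of $p_k$ as $R^{2k}$ cancels the factor $R^{-2k}$ in Eq. (6), so every level contributes equally to the bound.

*Proof of Theorem 2.* Apply both propositions to dense states whose energy per site tends to $e_{\rm D}(\chi)$. Choose
$$\nu=\big\lceil\sqrt{\Lambda/\ln\Lambda}\,\big\rceil,\qquad R=\lceil e^{\Lambda/2\nu}\rceil,\qquad\delta=c_1e^{-2\Lambda},$$
$$w=\big\lceil C_1[1+\beta'+(\beta J)^{1/4}]R^{1/2}\Lambda^3\big\rceil ,$$
with $c_1\le1/e$. Then $JR^{-2\nu}\le\epsilon$, $\nu\le\Lambda$, $r\le C\Lambda\ln(1/c_1)$ and $m\le C\Lambda^2\ln(1/c_1)$. For $C_1$ large, Proposition 2 applies. The cost (6), divided by $\epsilon$, is then at most
$$C\Big[\frac{m^2}{w^2}+\frac{\nu m^2\beta JR^2}{w^4}+\nu m^2\delta e^{\Lambda}\Big]\le C\ln^2\frac1{c_1}\Big[\frac1{C_1^2\Lambda^2}+\frac1{C_1^4\Lambda^7}+c_1\Lambda^5e^{-\Lambda}\Big].$$
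Taking first $c_1$ small and then $C_1$ large makes this at most $1/\Lambda$ for all $\Lambda\ge3$. Finally, both $\ln R$ and $\nu\ln(2m+1)$ are $O(\sqrt{\Lambda\ln\Lambda})$. Hence $M=10\nu w(2m+1)^\nu$ obeys Eq. (4). ∎

### C. XXZ and rotor Luttinger liquids

The spin-1/2 XXZ chain in zero field is
$$H_{\rm XXZ}=J\sum_j\big(S_j^xS_{j+1}^x+S_j^yS_{j+1}^y+\Delta S_j^zS_{j+1}^z\big),$$
with $n_j=S_j^z+\frac12$ and $\bar n=\frac12$.

**Corollary.** Theorem 2 and Eq. (5) hold for the XXZ chain with $\Delta>0$, and for the rotor chain with any $J,U>0$.

*Proof.* For rotors, complete the square:
$$Un_x^2+V_xn_x=U(n_x+V_x/2U)^2-V_x^2/4U .$$
The diamagnetic inequality gives $\|(n_x+b)\psi\|\ge\|n_x|\psi|\,\|$ for real $b$, where $|\psi|$ is the modulus of the wavefunction $\psi(\phi)$. The cosine terms depend only on $|\psi|$. Thus (C) holds with $\bar n=0$, $\beta=1/4U$ and $\beta'=0$.

For the XXZ chain we use reflection positivity [14,15]. On a ring of even length, let $E(b)$ be the ground energy of
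$$J\sum_j\Big[S_j^xS_{j+1}^x+S_j^yS_{j+1}^y+\frac\Delta2(S_j^z+S_{j+1}^z+b_j)^2\Big].$$
Then $E(b)\ge E(0)$ for all real $b_j$.

We recall the standard argument. Rotate every second spin by $\pi$ about the $y$ axis, and cut the ring at two opposite bonds. On each cut bond, absorb $b_j$ into the operator $S^z$ on one side. For $\Delta>0$, the couplings across the cut are products of real matrices with negative coefficients. The reflection inequality of Ref. [15] then says that $E(b)$ is at least the mean of the ground energies of the two rings obtained by reflecting either half. Both rings have $b=0$ on the cut bonds. If a minimizer of $E$ with the most zero entries had a nonzero entry, cutting there would give a minimizer with more zeros. So $b=0$ is a minimizer.

Setting $b_j=V_j/2J\Delta$ gives
$$H_{\rm XXZ}+\tfrac12\sum_j(V_j+V_{j-1})S_j^z\ \ge\ E_0-\frac1{8J\Delta}\sum_jV_j^2 .$$
The field term differs from $\sum_jV_jS_j^z$ by at most $\frac14\sum_j|V_{j+1}-V_j|$ in norm. Opening the ring, or adding a field-free site when $L$ is odd, changes energies by $O(1)$. Hence (C) holds with $\beta=1/8J\Delta$ and $\beta'=1/4$. ∎

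In the usual field-theory description [16], these models include Luttinger liquids with $0<K\le1/2$ (the rotor superfluid) and $1<K\le2$ (XXZ with $0<\Delta\le1$, including the Heisenberg point). For rotors $(\beta J)^{1/4}=\sqrt{g/2}$, so the prefactor in Eq. (4) reproduces the coupling dependence of Theorem 1.

### D. Bose-Hubbard model

Up to boundary terms and a constant at fixed density, the Bose-Hubbard Hamiltonian is
$$H_{\rm BH}=t\sum_x(a_{x+1}-a_x)^\dagger(a_{x+1}-a_x)+U\sum_xn_x(n_x-1).$$
In this subsection the variational energies are the lowest limiting values of $\langle H\rangle/L$ subject to $\langle\sum_xn_x\rangle/L\to\bar n>0$. We take $L=j!\to\infty$, so that any fixed box length eventually divides $L$.

**Theorem 3.** With constants depending only on $\bar n$, and for $U\ge0$:

(a) If $U\le ct$, then $U\bar n^2-CU^{3/2}t^{-1/2}\le e_0\le e_{\rm D}(1)\le U\bar n^2$.

(b) If $\chi^4U\le ct$, then $e_{\rm S}(\chi)\ge U\bar n^2+ct\chi^{-6}$.

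(c) If $\chi\ge C$, then $e_{\rm S}(\chi)\le U\bar n^2+Ct(\ln\chi)^{15}\chi^{-6}$.

The proof is in Appendix C.

By (a), a product state is accurate to order $U^{3/2}t^{-1/2}$. By (b), no sparse state matches it until $\chi$ is of order $(t/U)^{1/4}$. By (c), that bond dimension, times a power of $\ln(t/U)$, reaches the same order of accuracy. Bogoliubov theory gives $K\propto\sqrt{U/t}$, so the threshold is again $K^{-1/2}$.

At $U=0$ the dense ansatz is exact with $\chi=1$, while
$$e_{\rm S}(\chi)-e_0=t\,\chi^{-6+o(1)} .$$
In this infinitely compressible gas, conservation costs a power of the accuracy, namely $\epsilon^{-1/6+o(1)}$.

## IV. Discussion

The two observations of Ref. [2] have separate origins. The exponents agree because compressibility makes a large charge fluctuation expensive. The energy needed to measure such a fluctuation is then a small fraction of the energy it already carries. The penalty at small $K$ arises because a stiff phase requires $q_x$ to spread over about $K^{-1/2}$ values, and a sparse MPS needs a separate block for each. The exponent $1/2$ is close to the value $0.47(1)$ implied by the numerical fit.

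Proposition 1 also gives a bound that needs no compressibility. If $|n_x-\bar n|\le d$, choose $\nu=1$, $R=\lfloor w/d\rfloor$ and $\delta=w^{-4}$. Then $p_0=p_1=0$. For $M$ large in terms of $d$, this gives
$$e_{\rm S}(M\chi)\le e_{\rm D}(\chi)+Cd^2J\,\frac{(\ln M)^6}{M^4}. \tag{7}$$

Several commuting charges can be imposed in turn, because measuring one preserves the value of another. The factors $M$ then multiply. Equation (7) thus applies to the Fermi-Hubbard chain with both spin populations conserved, with $M^2\chi$ in place of $M\chi$. Theorem 2 extends in the same way whenever (C) holds for each population.

Our results have four limits.

1. We expect (C) to hold inside the Luttinger-liquid phases of the Hubbard models, but have not proved it there. For those models the equality of exponents is conditional. Theorem 3 and Eq. (7) are unconditional.
2. The data of Ref. [2] suggest a bounded ratio $\chi_{\rm S}/\chi_{\rm D}$ at fixed $K$. We prove only the subpolynomial bound (5), and our constants are too large to predict run times.
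3. The lower bounds of order $K^{-1/2}$ take $K\to0$ at fixed dense bond dimension. They do not determine $\Gamma(K)$ when $\chi\to\infty$ is taken first.
4. The sparse states we construct have site-dependent tensors. They can be repeated periodically, but the unit cell may be long.

## V. Conclusions

In a chain with bounded static charge response, imposing number conservation does not change the exponent with which the MPS energy converges. This holds rigorously in the interacting XXZ and rotor Luttinger liquids. The cost of conservation grows as $K^{-1/2}$ at weak coupling, and it becomes a power of the accuracy in the ideal gas. Whether the factor in Eq. (4) can be made independent of $\epsilon$ remains open.

## Appendix A: The multiscale measurement

Here we prove Proposition 1.

### 1. Testing a prediction

Let $s$ range over a line or a circle, with distance $|\cdot|$. Let the real functions $\gamma_z(s)$ form a unit vector with Lipschitz constant $\lambda$, and suppose
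$$\sum_{z:\,|z-s|>w}\gamma_z(s)^2\le\delta\quad\text{for all }s. \tag{A1}$$
Given a prediction $y$ and a radius $b$, call $z$ *near* if $|z-y|\le b$ and *far* otherwise. Put $\alpha=\sum_{z\,{\rm near}}\gamma_z^2$. The *test of $y$* is the measurement $F$ with functions
$$\alpha,\qquad\gamma_z\ \ (z\text{ far}),\qquad\gamma_z\gamma_{z'}\ \ (z\text{ far},\ z'\text{ near}).$$
Their squares sum to $\alpha^2+(1-\alpha)+(1-\alpha)\alpha=1$. The first outcome returns the estimate $y$, and the others return $z$. The test has three properties. The second is an instance of the gentle measurement principle [17].

**(i)** The vector $F(s)$ has Lipschitz constant at most $3\lambda$. Indeed, its three groups of components have constants at most $2\lambda$, $\lambda$ and $2\lambda$.

**(ii)** If $s$ and $s'$ are within $b-w$ of $y$, then $\|F(s)-F(s')\|^2\le8\delta$. At such points Eq. (A1) gives $1-\alpha\le\delta$, and the squared distance from $F$ to $(1,0,0,\dots)$ is $2(1-\alpha)$.

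**(iii)** For any $s$ and $y$, the returned estimate is within $b+w$ of $s$, except with probability at most $3\delta$. If $|s-y|>b+w$, then $\alpha\le\delta$, so $y$ is returned with probability at most $\delta^2$. A label $z$ with $|z-s|>w$ is returned with probability at most $(1+\alpha)\delta$.

Property (iii) does not require a good prediction, so failures do not accumulate from one level to the next.

### 2. Periodic windows

Set $P=17\nu w$. For even $m\ge2$, and $m+1$ equally spaced points $z$ on the circle $\mathbb R/P\mathbb Z$, define
$$\gamma_z(s)=Z^{-1/2}\cos^m\frac{\pi(s-z)}P,\qquad Z=(m+1)\binom{2m}m4^{-m}\ge\frac{m+1}{2m+1}. \tag{A2}$$
Each $\gamma_z$ is a trigonometric polynomial of degree $m/2$ in $2\pi s/P$. The nonconstant harmonics cancel in $\sum_z\gamma_z^2$, which therefore equals one. Bernstein's inequality, applied to the component along any unit vector, gives $\lambda\le\pi m/P\le m/w$.

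Since $\cos\theta\le e^{-\theta^2/2}$ for $|\theta|\le\pi/2$, the left side of Eq. (A1) is at most
$$(2m+1)\exp[-\pi^2m/(17\nu)^2].$$
This is at most $\delta$ for some even $m\le C\nu^2\ln(\nu/\delta)$. Every function in a test built from these windows has degree at most $m$. It is thus a sum of at most $2m+1$ exponentials in $s$.

### 3. The protocol

Put $b_k=4(\nu-k)w$ and $a_k=b_k+w$. Fewer than $R^\nu$ bonds lie outside complete top-level cells. We measure their charges sharply, at a total cost $O(1)$, and then proceed as follows.

1. In each level-$\nu$ cell $I$, measure $Q_I$ modulo $P$ with the windows (A2). The outcome $z$ is the estimate for that cell.
2. For $k=\nu-1,\dots,1$, test $Q_I$ in each level-$k$ cell. Use the windows (A2), the radius $b_k$, and the parent's estimate as the prediction.
3. Set $h_0=0$ and visit the bonds from left to right. At bond $x$, let $y_x$ be the real number nearest to $h_{x-1}$ that equals the parent's estimate modulo $P$. Test $q_x$ against $y_x$ on the real line, using the windows (2) and the radius $b_0$. Call the returned estimate $h_x$.
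4. Measure the total charge.

By Eq. (A1) and property (iii), each estimate at level $k\ge1$ is within $a_k$ of $Q_I$ modulo $P$, except with probability at most $3\delta$. The windows (2) satisfy Eq. (A1) with $\delta=0$. Hence $|q_x-h_x|\le a_0$ holds with certainty.

### 4. Bond dimension

Fix a record of outcomes and a bond $x$. The charge $q_x$ takes at most $2a_0=(8\nu+2)w\le10\nu w$ values, since the windows (2) vanish at their endpoints.

At fixed $q_x$, every $q_y$ depends only on the charges on one side of the bond. The factors from step 3, and those from cells on one side of the bond, are therefore product operators. At each level $k\ge1$, at most one cell extends to both sides. Its average $Q_I$ is a sum of a left part and a right part, so its factor is a sum of at most $2m+1$ products. Lemma 2 now gives the stated bond dimension.

### 5. Energy

A unit shift of $q_x$ affects only one cell at level $k$, and changes its average by $R^{-k}$. At level $\nu$ this gives $G_x\le(m/w)^2R^{-2\nu}$.

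Now let $1\le k<\nu$. Suppose the parent's estimate is accurate to $a_{k+1}$ and that $|Q_I-Q_{\rm parent}|\le w$. Then $Q_I$ is within $a_{k+1}+w=b_k-2w$ of the prediction. Both $Q_I$ and $Q_I\pm R^{-k}$ satisfy the hypothesis of (ii), so $G_x\le8\delta$. In all other cases we use (i). Averaged over bonds,
$$\langle G_x\rangle\le8\delta+9(m/w)^2R^{-2k}(p_{k+1}+3\delta).$$

At level 0, suppose the same two conditions hold and also $|n_x-\bar n|\le w$. Some real representative $y'$ of the parent's estimate is within $a_1+w$ of $q_x$. Then
$$|y'-h_{x-1}|\le(a_1+w)+w+a_0=8\nu w<P/2,$$
so $y_x=y'$. Property (ii), with $\delta=0$, gives $G_x=0$. In all other cases we use (i), and the average over bonds obeys
$$\langle G_x\rangle\le9(\pi/2w)^2(p_0+p_1+3\delta).$$
Summing over levels and applying Lemma 1 proves Eq. (6). ∎

## Appendix B: Charge fluctuations at low energy

Here we prove Proposition 2. Let $B_j$ be disjoint sets of $\ell$ consecutive bonds. Consider observables $X_j=\sum_{x\in B_j}\zeta_j(x)q_x$ whose weights satisfy
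$$\sum_x\zeta_j=0,\qquad\sum_x|\zeta_j|\le2,\qquad\sum_x\zeta_j^2\le2R/\ell. \tag{B1}$$
These imply $|\zeta_j|\le1$. We can write $X_j=\sum_yf_j(y)(n_y-\bar n)$ with $f_j(y)=\sum_{x\ge y}\zeta_j(x)$. The $f_j$ have disjoint supports of fewer than $\ell$ sites. They satisfy $|f_j|\le1$ and have total variation at most 2. Define
$$p(s)=\frac\ell L\sum_j\Pr(|X_j|>s)\le1 .$$

To bound $p$, consider an auxiliary measurement of each $X_j$, with outcomes $\sigma_j\in\{0,\pm1\}$ and functions
$$F_0=\cos\theta(|X_j|),\qquad F_\pm=\mathbf 1_{\pm X_j>0}\,\sin\theta(|X_j|).$$
Here $\theta$ vanishes below $s$, rises linearly to $\pi/2$ at $s+u$, and is constant beyond. For $x\in B_j$,
$$G_x\le\big(\pi\zeta_j(x)/2u\big)^2\,\mathbf 1_{|X_j|>s-1}.$$
By Lemma 1, the mean energy after this measurement is at most
$$E_0+\epsilon L+\frac{\pi^2JRL}{4u^2\ell^2}\,p(s-1)+o(L). \tag{B2}$$

On each outcome we have $\sigma_jX_j\ge s|\sigma_j|$. Apply (C) with $V=-v\sum_j\sigma_jf_j$ and $v=s/4\beta\ell$. If $s\ge8\beta'$, the energy of that outcome is at least
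$$E_0+\sum_j|\sigma_j|\,(vs-\beta v^2\ell-2\beta'v)-o(L)\ \ge\ E_0+\frac{s^2}{8\beta\ell}\sum_j|\sigma_j|-o(L).$$
The mean of $\sum_j|\sigma_j|$ is at least $(L/\ell)\,p(s+u)$. Comparison with Eq. (B2) gives
$$p(s+u)\le\frac{8\beta\epsilon\ell^2}{s^2}+\frac{2\pi^2\beta JR}{s^2u^2}\,p(s-1)+o(1).$$

Take $u=w/4r\ge1$ and $s\ge w/2\ge8\beta'$. The assumption on $w$ makes the coefficient of $p(s-1)$ at most $1/2$, so
$$p(s+u)\le\frac{32\beta\epsilon\ell^2}{w^2}+\frac12\,p(s-u)+o(1).$$
Iterating $r$ times, from $p(w)$ down to $p(w/2)\le1$, yields
$$p(w)\le\frac{64\beta\epsilon\ell^2}{w^2}+\delta+o(1).$$

For $p_k$ with $k\ge1$, let the $B_j$ be the level-$k$ cells, so that $\ell=R^k$. Let $I_j$ be the $i$th child of $B_j$. The weights $\zeta_j=R^{1-k}\mathbf 1_{I_j}-R^{-k}\mathbf 1_{B_j}$ satisfy Eq. (B1), and averaging over $i$ gives the claim. For $p_0$, take $\ell=2$ and $X_j=q_x-q_{x-1}$, and average over the two families of even and odd $x$. ∎

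## Appendix C: Bose-Hubbard bounds

Here we prove Theorem 3. A product of coherent states has energy $U\bar n^2$ per site, which is the upper bound in (a). For the lower bounds we divide the chain into boxes and drop the nonnegative hopping terms between them, as in Ref. [18].

### 1. Interaction energy

Consider a box $B$ of even length $\ell$, and let $t\mathcal T_B$ be its kinetic energy. Let $c_k$, for $0\le k<\ell$, annihilate the real eigenmodes of $\mathcal T_B$. Their eigenvalues are $4\sin^2(\pi k/2\ell)\ge4k^2/\ell^2$. Write $N_k=\langle c_k^\dagger c_k\rangle$, $N_+=\sum_{k\ge1}N_k$ and $\tau_B=\ell^2\langle\mathcal T_B\rangle$. Then
$$N_+\le\tau_B/4,\qquad\sum_{k\ge1}\sqrt{N_k}\le\tfrac23\sqrt{\tau_B}\le\tfrac13(1+\tau_B), \tag{C1}$$
where the second bound uses the Cauchy-Schwarz inequality and $\pi^2/24<4/9$.

Take a normalized state $\psi$ with exactly $N\ge1$ particles in the box. Put $Y=\sum_{x\in B}a_x^2=\sum_kc_k^2$ and $\lambda=\bar n\ell/N$. Then
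$$\ell\sum_{x\in B}\langle n_x(n_x-1)\rangle\ge\|Y\psi\|^2\ge2\lambda\,{\rm Re}\langle c_0^2\psi,Y\psi\rangle-\lambda^2\|c_0^2\psi\|^2 .$$
The diagonal term obeys $N(N-1)-2NN_+\le\|c_0^2\psi\|^2\le N^2$. For $k\ge1$,
$$|\langle c_0^2\psi,c_k^2\psi\rangle|=|\langle c_k^\dagger\psi,c_0^{\dagger2}c_k\psi\rangle|\le2N\sqrt{N_k(N_k+1)}\le2N(N_k+\sqrt{N_k}).$$
Combining these bounds with Eq. (C1),
$$\sum_{x\in B}\langle n_x(n_x-1)\rangle\ge\bar n\Big[2N-\bar n\ell-2-8N_+-4\sum_{k\ge1}\sqrt{N_k}\Big]\ge\bar n\big[2N-\bar n\ell-4(1+\tau_B)\big].$$
This also holds for $N=0$. It is linear in $N$ and $\tau_B$, and all the operators involved conserve the number of particles in the box. It therefore holds in any state, with $N$ replaced by its mean.

Let $e$ be the total energy per site and $t\tau$ the kinetic energy per site. Summing over boxes gives
$$e-U\bar n^2\ge(t-4U\bar n\ell^2)\,\tau-4U\bar n/\ell. \tag{C2}$$
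For $U>0$, choosing the largest even $\ell\le\sqrt{t/4U\bar n}$ proves (a). For $U=0$, (a) is immediate.

### 2. Kinetic energy of a sparse state

Let $b_1,b_2$ be the uniform modes of the two halves of a box, so that $c_0=(b_1+b_2)/\sqrt2$. In the sector with $N$ particles in the box,
$$N_0\le N/2+{\rm Re}\langle b_1^\dagger b_2\rangle,\qquad\|b_1^\dagger b_2\|\le(N+1)/2 .$$
The operator $b_1^\dagger b_2$ raises the charge on the middle bond by one. In a sparse MPS that charge takes at most $\chi$ values, and this remains true after projecting onto the sector. Lemma 3 gives
$$N_+\ge\frac N{(\chi+1)^2}-\frac12 .$$
Averaging over sectors, summing over boxes and using Eq. (C1), we find
$$\frac{\ell^2\tau}4\ge\frac{\bar n}{(\chi+1)^2}-\frac1{2\ell}.$$
Let $\ell$ be the smallest even integer with $\ell\ge(\chi+1)^2/\bar n$. Then $\tau\ge2/\ell^3$. If $16U\bar n\ell^2\le t$, Eq. (C2) gives $e-U\bar n^2\ge t/\ell^3$. Since $\ell\le C\chi^2$, this proves (b).

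### 3. A sparse trial state

Let $w$ be a large integer and put $d=\lceil\ln w\rceil$. Restricted to $n_x\le d$, the Hamiltonian has the form (1) with $J=2td$.

Take the product state with amplitudes proportional to $\sqrt{z^n/n!}$ for $n\le d$. Choose $z$ so that $\langle n\rangle=\bar n$, which gives $z\to\bar n$ as $d\to\infty$. Let $\pi_n$ be the occupation probabilities. Then
$$\bar n=z(1-\pi_d),\qquad\langle a\rangle=\sqrt z\,(1-\pi_d),\qquad\langle n(n-1)\rangle=z^2(1-\pi_d-\pi_{d-1})\le\bar n^2,$$
where the inequality uses $\pi_{d-1}\ge\pi_d$. The energy per site is therefore at most $U\bar n^2+2t\bar n\pi_d$. For large $w$, $\pi_d\le z^d/d!\le w^{-6}$.

Apply Proposition 1 with $\nu=1$, $R=\lfloor w^2/2d^3\rfloor$ and $\delta=w^{-6}$. Then $m\le Cd$ and $p_0=0$. Each $q_x-Q_I$ is a sum of at most $R$ independent centered variables, each with range at most $d$. Hoeffding's inequality gives
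$$p_1\le2\exp(-2w^2/Rd^2)\le2w^{-4}.$$
The mean energy per site thus rises by at most $Ctd^9/w^6$, and every outcome has bond dimension at most $Cw\ln w$.

With probability $1-o(1)$, the total charge is within $L^{2/3}$ of $\bar nL$. Since $H_{\rm BH}\ge0$, some outcome in this event has energy at most $1+o(1)$ times the mean. Taking $w=\lfloor c\chi/\ln\chi\rfloor$ proves (c). ∎

## References

[1] U. Schollwöck, Ann. Phys. **326**, 96 (2011).

[2] T. G. Kiely and E. J. Mueller, *Role of conservation laws in the Density Matrix Renormalization Group*, arXiv:2207.03465.

[3] F. Pollmann, S. Mukerjee, A. M. Turner and J. E. Moore, Phys. Rev. Lett. **102**, 255701 (2009).

[4] R.-Z. Huang, L. Zhang, A. M. Läuchli, J. Haegeman, F. Verstraete and L. Vanderstraeten, arXiv:2306.08163.

[5] J. T. Schneider, A. Ueda, Y. Liu, A. M. Läuchli, M. Oshikawa and L. Tagliacozzo, arXiv:2411.03954.

[6] L. Hodgkiss, L. Lootens, A. Ueda, B. Vanhecke and F. Verstraete, arXiv:2607.15124.

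[7] S. Singh and G. Vidal, arXiv:1307.1522.

[8] M. Bachmayr, M. Götte and M. Pfeffer, arXiv:2104.13483.

[9] F. Verstraete and J. I. Cirac, Phys. Rev. B **73**, 094423 (2006).

[10] S. Peotta and M. Di Ventra, arXiv:1307.8416.

[11] H. R. Larsson, C. A. Jiménez-Hoyos and G. K.-L. Chan, arXiv:2005.03703.

[12] H. L. Cycon, R. G. Froese, W. Kirsch and B. Simon, *Schrödinger Operators* (Springer, 1987).

[13] E. H. Lieb and J. P. Solovej, Commun. Math. Phys. **217**, 127 (2001).

[14] F. J. Dyson, E. H. Lieb and B. Simon, J. Stat. Phys. **18**, 335 (1978).

[15] T. Kennedy, E. H. Lieb and B. S. Shastry, J. Stat. Phys. **53**, 1019 (1988).

[16] T. Giamarchi, *Quantum Physics in One Dimension* (Oxford University Press, 2003).

[17] A. Winter, IEEE Trans. Inf. Theory **45**, 2481 (1999).

[18] E. H. Lieb and J. Yngvason, Phys. Rev. Lett. **80**, 2504 (1998).
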